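\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\Pf}{\mathop{\rm Pf}}

\begin{document}

\title[Zero density at the Bl\"ote--Nienhuis point]{An exact
investigation of the vertex-interacting self-avoiding walk: ring polymers
have zero density at the Bl\"ote--Nienhuis point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The polymer at the integrable collapse point of the vertex-interacting
self-avoiding walk has been reported, on numerical grounds, to have a
limiting density of about $0.43$. For ring polymers it is proved here that
the limiting density is zero. The weight of the rings passing through a bond
is found exactly, on a cylinder and at the edge of a strip, for every width.
On the cylinder it tends to $2-\sqrt2$. On the strip it approaches its limit
as $L^{-2}$, with an amplitude which is calculated. It follows that rings
higher than $L$ have a total weight of order $L^{-2}$, as expected at a
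critical point, and a mean length $o(L^2)$.
\end{abstract}

\maketitle

\section{Introduction}

Lattice walks with a short-ranged attraction describe the collapse of a
polymer in a poor solvent. In the model of Bl\"ote and Nienhuis\cite{bn} the
attraction acts on doubly visited sites. This model has an integrable
collapse point, the BN point, distinct from the usual
$\theta$ point\cite{ds}. It has proved hard to decide whether the polymer at
this point is dense.

The Bethe ansatz predicts $\nu=12/23$\cite{wbn}. Read as a size exponent,
this gives a fractal dimension just below two. Foster and
Pinettes\cite{fp03} questioned this reading. Their corner transfer matrix
calculation gave a limiting density $0.43\pm0.01$, and they concluded that
the collapse has a first-order character.

Later numerical work agrees with neither picture. Transfer
matrices\cite{fp12} and Monte Carlo simulations\cite{bop} give $\nu$ close
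to $4/7$. Vernier, Jacobsen and Saleur\cite{vjs} attribute the difficulty to
a continuous spectrum of exponents, related to fluctuations of the monomer
density, which makes extrapolation unreliable. None of these arguments is
rigorous.

Rigorous methods have been developed for the integrable walk in a good
solvent\cite{dcs,glaz}. In particular, recent preprints by
OpenAI\cite{oa1,oa2,oa3} construct polynomial fixed vectors of the transfer
matrix and determine the size exponents of honeycomb polygons. Their
algebraic identities carry over to the BN point, and are our starting point.
Their estimates do not carry over, since signs change and the weight of a
union of attracting paths is not bounded by the product of the weights.

In this article we decide the question for ring polymers. Let $w(\gamma)$ be
the weight of a ring $\gamma$ at the BN point, $|\gamma|$ its number of
steps and $h(\gamma)$ the number of lattice rows which it visits. Summing
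over rings in the plane up to translation, we prove that
\begin{equation}\label{main1}
\sum_\gamma w(\gamma)|\gamma|\le 4-2\sqrt2,
\end{equation}
and that there are constants $C_1,C_2>0$ such that, for all $L\ge1$,
\begin{equation}\label{main2}
C_1L^{-2}\le\sum_{h(\gamma)>L}w(\gamma)\le C_2L^{-2}.
\end{equation}
If large rings were dense, each doubling of $L$ in \eref{main2} would add a
fixed amount to \eref{main1}. Writing $\langle\cdot\rangle_L$ for the
weighted average over rings with $h>L$, we obtain instead
\begin{equation}\label{main3}
\lim_{L\to\infty}\frac{\langle|\gamma|\rangle_L}{L^2}=0.
\end{equation}

Both estimates come from one formula, equation~\eref{formula}, which holds
at every width. Its limit is found by expressing ratios of Pfaffians through
a killed Markov chain.

\section{The exact transfer matrix method}

We cut the lattice into two halves and contract the vectors which represent
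them. The contraction is evaluated by interpolation in the row parameters, a
technique used for other loop observables in \cite{dfzj,gnp,oa1,oa2}.
Polynomial vectors for dilute loop models go back to Garbali and
Nienhuis\cite{gn}. The calculation is algebraic until \sref{conv}, where we
show that it gives the sum over rings.

\subsection{The model and its vertex weights}

A ring is a closed walk on the square lattice, without root or orientation,
which uses no bond twice. It may touch itself at a site but may not cross
itself. A site has weight $K$ if it carries one corner, $pK$ if it carries a
straight segment and $K^2\tau$ if it carries two corners. The product of the
site weights is $w(\gamma)$.

Put $\eta=\pi/8$ and $D(u)=\sin(\eta+u)\sin(2\eta-u)$. The integrable
weights\cite{nien} on the branch through the BN point are
\begin{eqnarray}
A(u)=\frac{\sin(\eta-u)}{\sqrt2\,D(u)},\qquad U(u)=A(\eta-u),\nonumber\\
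B(u)=\frac{\sin u\,\sin(\eta-u)}{D(u)},\label{weights}\\
E(u)=\frac{\sin(\eta-u)\sin(2\eta+u)}{D(u)},\qquad F(u)=E(\eta-u).\nonumber
\end{eqnarray}
A south-west or north-east corner has weight $A$, and the two together have
weight $E$. The other corners have weight $U$ singly and $F$ together. A
straight segment has weight $B$ and an empty site weight $1$. All these
weights are positive for $0<u<\eta$. The BN point is $u=\eta/2$, where
$K=0.446933\cdots$, $p=0.275899\cdots$ and $\tau=2.630986\cdots$.

We take $L$ infinite horizontal rows, and give row $j$ the parameter $u_j$.
On the \emph{strip} no path may leave through the top or the bottom. On the
\emph{cylinder} row $L$ is joined to row $1$. The two cases are treated
together by setting
\begin{eqnarray*}
\fl\mbox{strip:}\quad g(u)=2\cos(2u-\eta)-2\cos\eta=4\sin u\sin(\eta-u),
\quad m=2\cos\eta-2\sin\eta,\\
\fl\mbox{cylinder:}\quad g(u)=\rme^{\rmi(2u-\eta)},\quad m=0.
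\end{eqnarray*}
We write $g_j=g(u_j)$ and define
\[
\fl H(g,g')=g^2+g'^2-\sqrt2\,gg'+m(g+g'),\qquad
\Gamma(g,g')=\frac{(g-g')(g+g'+m)}{H(g,g')},
\]
\begin{equation}\label{pf}
Z_L=Z(g_1,\ldots,g_L)=\prod_{i<j}\frac{H(g_i,g_j)}{g_i-g_j}\,
\Pf\left[\Gamma(g_i,g_j)\right].
\end{equation}
For odd $L$ the skew matrix is bordered by a last column of ones. Thus
$Z_0=Z_1=1$ and $Z_2=g_1+g_2+m$. The roots of $H(\cdot,g(u))$ are
$g(u\pm\eta)$.

\subsection{The half-infinite lattice}\label{input}

A vertical cut meets $L$ horizontal bonds, which we call slots. The paths to
its left join the occupied slots in non-crossing pairs, and so define a
\emph{pattern}. On the cylinder only the pairing is recorded. The transfer
matrix $T$ adds one column and gives every closed loop the weight zero.

Let $R(u)$ act on two adjacent slots. It has weight $1$ for no strand, $A$
for one strand keeping its slot, $B$ for one strand changing slot, $U$ for a
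single cap or cup, $E$ for two through strands and $F$ for a cap with a cup.
Let $S$ insert two adjacent slots, as the sum of the empty pair and the pair
joined by an arc. The transpose of a diagram is its mirror image, so
$R^{\rm t}=R$. We write $u_j^*=\eta-u_j$.

We use the following facts. They are taken from lemmas 2.2, 2.3, 3.1 and 3.2
of \cite{oa1} and from section 2.2 of \cite{oa2}.
\begin{enumerate}
\item[(F1)] $R(u)R(-u)=1$ and $R(\eta)=SS^{\rm t}$.
\item[(F2)] $Z_L$ is a symmetric polynomial of degree $L-1$ in each
variable, with leading coefficient $Z_{L-1}$. For any list $Y$,
\begin{eqnarray}
\fl Z(Y,0)=Z(Y)\prod_{y\in Y}(y+m),\label{zflat}\\
\fl Z(Y,g(u),g(u+\eta))=Z(Y)\,Z(g(u),g(u+\eta))\nonumber\\
\times\prod_{y\in Y}(y-g(u-\eta))(y-g(u+2\eta)).\label{zdel}
\end{eqnarray}
\item[(F3)] There is a vector $\Psi_L$, rational in the $\rme^{\rmi u_j}$,
with empty component $1$ and $T\Psi_L=\Psi_L$. On the strip it is the only
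such vector for generic parameters. It satisfies
\[
\fl\Psi_L(\ldots,u_i,u_{i+1},\ldots)
=R(u_{i+1}-u_i)\Psi_L(\ldots,u_{i+1},u_i,\ldots).
\]
When $u_{i+1}=u_i+\eta$ it equals $S\Psi_{L-2}$, these two rows being
omitted from $\Psi_{L-2}$.
\item[(F4)] $V_L=Z_L\Psi_L$ is a Laurent polynomial in the
$\rme^{\rmi u_j}$. Its part with slot $L$ empty is a polynomial in $g_L$ of
degree $L-1$, with leading coefficient $V_{L-1}$. Its other part is
$\sin u_L$ (strip) or $\rme^{\rmi u_L}$ (cylinder) times a polynomial in
$g_L$ of degree at most $L-2$.
\item[(F5)] On the cylinder $\Psi_L$ is covariant under cyclic shifts of the
rows, and $\Psi_L(u_1^*,\ldots,u_L^*)$ equals $\Psi_L(u_L,\ldots,u_1)$ with
the order of the slots reversed.
\end{enumerate}

These facts are stated in \cite{oa1,oa2} for the good-solvent branch, whose
crossing parameter is $3\pi/8$. They are identities and degree bounds for
rational functions of the indeterminates $\rme^{\rmi u_j}$ over the field
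$\mathbb{Q}(\rme^{\rmi\pi/8})$. They are therefore preserved by the
automorphism $\rme^{\rmi\pi/8}\mapsto\rme^{11\rmi\pi/8}$ of this field. The
automorphism sends $\rme^{3\rmi\pi/8}$ to $\rme^{\rmi\eta}$, $\sqrt2$ to
$-\sqrt2$, and the weights $A,U,B,E,F$ of those papers to \eref{weights}.
The form above results on replacing their variables $a$ (strip) and $x$
(cylinder) by $g=2a-2\cos\eta$ and $g=\rme^{-\rmi\eta}x$. No statement about
positivity or convergence is borrowed.

\subsection{The weight of the rings through a bond}

For two patterns put $[\alpha,\alpha']=1$ if they occupy the same slots and
their union is a single loop passing through slot $1$. Put
$[\alpha,\alpha']=0$ otherwise, and extend bilinearly. Reflection in the cut
replaces $u_j$ by $u_j^*$, so the quantity of interest is
\[
P_L=[\Psi_L(u_1,\ldots,u_L),\Psi_L(u_1^*,\ldots,u_L^*)].
\]
With $X=(g_2,\ldots,g_L)$, we claim that in both geometries
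\begin{equation}\label{formula}
\sqrt2\,g_1P_L=2g_1+m-\frac{Z(X)\,Z(g_1,g_1,X)}{Z(g_1,X)^2}.
\end{equation}
The proof rests on three properties of $P_L$.

(a) \emph{$P_L$ is symmetric in $u_2,\ldots,u_L$.} A diagram which does not
involve slot $1$ passes from one side of the bracket to the other as its
transpose. An exchange of adjacent rows produces $R(v)$ on one side and
$R(-v)$ on the other, and these cancel by (F1).

(b) \emph{If $u_{i+1}=u_i+\eta$ with $i\ge2$, then $P_L=P_{L-2}$.} Both
vectors are generically regular there, by \eref{zdel}. The first is
$S\Psi_{L-2}(u)$. In the second $u_i^*=u_{i+1}^*+\eta$, so (F1) and (F3)
give $SS^{\rm t}\Psi_L(u^*)=S\Psi_{L-2}(u^*)$. Since $S$ is injective,
$S^{\rm t}\Psi_L(u^*)=\Psi_{L-2}(u^*)$, as required.

(c) \emph{$Z_L^2P_L$ is a polynomial in $g_L$ of degree at most $2L-2$, and
$P_L$ reduces to $P_{L-1}$ at $g_L=\infty$ and at $g_L=0$.}

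On the strip $g(u^*)=g(u)$ and $\sin u\sin u^*=g(u)/4$. The degree and the
limit at infinity then follow from (F4). At $u_L=0$, (F4) shows that slot
$L$ of $\Psi_L$ is empty. The top row then has only the weights $1$, $A$ and
$E$, so on such vectors $T$ acts as the transfer matrix of $L-1$ rows. Hence
$\Psi_L=\Psi_{L-1}$ by uniqueness. The part with slot $L$ empty depends on
$u_L$ only through $g_L$, so it is the same at $u_L=\eta$. This gives the
value at $g_L=0$.

On the cylinder (F5) shows that $Z_L(u)\Psi_L(u^*)$ also has the structure
(F4), which gives the degree and the limit at infinity. The substitution
$u\to u^*$ leaves $P_L$ unchanged and inverts every $g_j$, which gives the
limit at zero.

We now prove \eref{formula} by induction. For $L=1$ both sides vanish. For
$L=2$ the arc component of $\Psi_2$ on the strip is
\[
\frac{A(u_1)U(u_2)}{1-B(u_1)B(u_2)}
=\frac{8\cos\eta\,\sin(\eta-u_1)\sin u_2}{Z_2}.
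\]
On the cylinder it is $\cos\eta/\cos(u_1-u_2)$, the form being fixed by (F4)
and (F5) and the constant by (F3). In both cases
$P_2=(2+\sqrt2)g_1g_2/Z_2^2$. Formula \eref{formula} then follows from
\[
Z_3=Z(g_1,g_2)Z(g_1,g_3)Z(g_2,g_3)-(2+2\sqrt2)g_1g_2g_3 .
\]
Here the leading coefficients and \eref{zflat} fix $Z_3$ up to a multiple of
$g_1g_2g_3$. The multiple is fixed by the zero at
$(g(u-\eta),g(u),g(u+\eta))$ given by \eref{zdel}.

For $L\ge3$ let $\Delta$ be $Z_L^2$ times the difference of the two sides of
\eref{formula}. By (F2) the right-hand side also has properties (a)--(c).
By induction, therefore, $\Delta$ is a symmetric polynomial in $X$, of
degree at most $2L-3$ in each variable, and is divisible by
\begin{equation}\label{prod}
\prod_{i\ge2}g_i\prod_{2\le i<j}H(g_i,g_j).
\end{equation}
This product already has degree $2L-3$ in each variable, so the quotient
depends only on $u_1$.

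Now take $u_2=u_1+\eta$ and $u_3=u_1-\eta$. By \eref{zdel}, both $Z(g_1,X)$
and $Z(g_1,g_1,X)$ vanish. So does $V_L=(Z_L/Z_{L-2})SV_{L-2}$. Hence
$\Delta=0$ at these points, whereas \eref{prod} is generically non-zero
there. The quotient is zero, and \eref{formula} is proved.

\subsection{The Pfaffians and a killed Markov chain}\label{chain}

Random walks are a classical tool for truncated determinants\cite{kac}, and
have also been used for Fredholm Pfaffians\cite{ftz}. In the present problem
they give an exact expression at finite size.

In this subsection $Z_n$ has all its arguments equal to $g_0$. On the
cylinder $g_0=1$, and on the strip $g_0=g(u)$ with $0<u\le\eta/2$. We change
variable from $g$ to $c$, keeping the names $H$ and $\Gamma$:
\begin{eqnarray*}
\fl\mbox{strip:}\quad c=g+d,\quad d=2\cos\eta,\quad b=2\sin\eta,
\quad s=c^4-4c^2+2,\\
\fl\mbox{cylinder:}\quad c=g,\quad b=0,\quad s=c^4.
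\end{eqnarray*}
In both cases $H(c,c')H(-c,c')=s+s'$. For a list $Y$ of $n$ variables put
\begin{equation}\label{G}
G(c)=Z(Y,g)\prod_{y\in Y}\frac{g-y}{H(g,y)},\qquad
\phi(c)=\left(1+\frac bc\right)G(c).
\end{equation}
Expansion of the Pfaffian shows that, for generic $Y$, the function $G$ is a
linear combination of $1$ and the $\Gamma(c,c_j)$. On the cylinder
$\Gamma(c,c')+\Gamma(-c,c')=2(s-s')/(s+s')$. On the strip
$H=c^2+c'^2-\sqrt2cc'-2$, and
\begin{eqnarray*}
\fl(c+b)\Gamma(c,c')=c+b+\sqrt2(c'-d)
\left(1-\frac{(c'+d)(c'-b)}{H(c,c')}\right),\\
\fl\frac1{H(c,c')}-\frac1{H(-c,c')}=\frac{2\sqrt2\,cc'}{s+s'}.
\end{eqnarray*}
In either case $(\phi(c)+\phi(-c))\prod_j(s+s_j)$ is a polynomial in $s$ of
degree at most $n$. By continuity this remains true when all members of $Y$
equal $g_0$, as we now assume. Thus
\begin{equation}\label{even}
\phi(c)+\phi(-c)=f(\zeta),\qquad \zeta=\frac{s-s_0}{s+s_0},
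\end{equation}
where $f=\sum_{k\le n}f_k\zeta^k$ is a real polynomial. Here $s_0=1$ on the
cylinder and $s_0=2\sin8u\in(0,2]$ on the strip.

The poles of $G$ lie in ${\rm Re}\,c>0$. Hence $\phi(-c)+bG(0)/c$ is bounded
and analytic in ${\rm Re}\,c\ge0$, and is real for real $c$. By \eref{even}
its real part on the imaginary axis is $f/2$. The Poisson formula identifies
it as
\[
f_+(c)=\frac1\pi\int_0^\infty\frac{c}{c^2+y^2}\,f(\zeta(\rmi y))\,\rmd y .
\]
On the strip $\phi(-b)=0$, so that $G(0)=f_+(b)$. We conclude that
\begin{equation}\label{M}
\phi=f-Mf,\qquad Mf(c)=f_+(c)-\frac bc f_+(b),
\end{equation}
the last term being absent on the cylinder.

We regard $c$ as a function of $\zeta$ in the unit disc, through
$s=s_0(1+\zeta)/(1-\zeta)$ and $c=(2+\sqrt{2+s})^{1/2}$ (strip) or
$c=s^{1/4}$ (cylinder). Write $M\zeta^j=\sum_kM_{kj}\zeta^k$. The essential
property of $M$ is that
\begin{equation}\label{stoch}
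M_{kj}\ge0,\qquad\sum_{k\ge0}M_{kj}=\frac12 .
\end{equation}

To see this, recall that a Pick function is analytic with non-negative
imaginary part in the upper half plane. If it is also real and analytic on
$(-1,1)$, its Taylor coefficients of order $k\ge1$ are
$\int x^{k-1}\rmd\mu(x)$, for a positive measure $\mu$ on $[-1,1]$. If it is
real and analytic on $(-\infty,1)$, then $\mu$ is carried by
$[0,1]$\cite{don}.

On the strip $\zeta(\rmi y)^j$ is non-negative and non-decreasing in $y$,
with limit $1$. It is therefore a mixture of the steps ${\bf1}_{y>t}$. The
image of such a step under $M$ is
\[
\frac1\pi\left(\arctan\frac ct-\frac bc\arctan\frac bt\right).
\]
The function $c(\zeta)$ maps the upper half plane into the first quadrant,
so this image is a Pick function. It is real and analytic on $(-\infty,1)$,
and positive at $\zeta=0$ because $c(0)>b$. Hence $M_{kj}\ge0$. We also see
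that \emph{on the strip $(M_{kj})_{k\ge1}$ is a moment sequence on $[0,1]$}.

On the cylinder $\zeta(\rmi y)^j$ is a mixture of the functions
${\bf1}_{y>t}+(-1)^j{\bf1}_{y<1/t}$ with $t\ge1$. Their images are
\[
\frac1\pi\left(\arctan\frac ct+(-1)^j\arctan\frac1{ct}\right).
\]
For odd $j$ this is an odd Pick function of $\zeta$, so its coefficients are
non-negative. For even $j$ it equals $\pi^{-1}\arctan[(c+1/c)/(t-1/t)]$,
where $c+1/c=(2+2/\sqrt{1-\zeta^2})^{1/2}$. This is a Pick function of
$\zeta^2$, positive and analytic on $(-\infty,1)$, and the same conclusion
follows. Finally, all the images tend to $1/2$ as $\zeta\to1$. This proves
\eref{stoch}.

Thus $M_{kj}$ is the probability of a jump from $j$ to $k$ in a Markov chain
which is killed with probability $1/2$ at each step. Start the chain at $n$,
and stop it at the first later time at which it lies in $[n,\infty)$. Let
$v_k$ be the mean number of jumps landing on $k$. Then $q_k=v_{n+k}$ is the
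probability of stopping at $n+k$, and $\sum_kq_k\le1/2$.

By \eref{G}, $\phi$ vanishes to order $n$ at $\zeta=0$. So \eref{M} gives
$f_k=\sum_jM_{kj}f_j$ for $k<n$. By \eref{stoch} this system is a
contraction in $\ell^1$, and its only solution is $f_k=f_nv_k$. Therefore
\begin{equation}\label{phi}
\phi=f_n\zeta^n\Big(1-\sum_{k\ge0}q_k\zeta^k\Big),\qquad|\zeta|\le1 .
\end{equation}
Since $G(\infty)=Z_n$, we have $f_n\ne0$ whenever $Z_n\neq0$. The zero of
$\phi$ at $\zeta=0$ then has order exactly $n$, which by \eref{G} means that
$Z_{n+1}\ne0$. By induction \emph{no $Z_n$ vanishes}.

\subsection{Convergence of the transfer matrix}\label{conv}

We now show that, at the BN point, $\Psi_L$ is the sum over finite
configurations of the half lattice. Let $L\ge2$ and $0\le t\le\eta/2$. On
the strip take all $u_j=t$. On the cylinder take $u_j=t$ for $j<L$ and
$u_L=\eta-t$. Both paths end at the BN point.

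Along these paths $Z_L\ne0$ for $t>0$. For the strip this has just been
shown. For the cylinder we use, when $|u_i-u_j|<\eta$,
\[
\Gamma(g_i,g_j)=2\rmi\int_0^\infty\sinh(2k(u_i-u_j))\,
\frac{\cosh(3\pi k/4)}{\sinh\pi k}\,\rmd k .
\]
By de Bruijn's formula\cite{db}, the Pfaffian is a non-zero constant times
the integral of $\det[\rme^{2\kappa_lu_j}]$ against a positive measure. Here
$\kappa=(k_1,-k_1,k_2,-k_2,\ldots)$, with a final $0$ if $L$ is odd. The
quotient of this determinant by the Vandermonde products in $u$ and in
$\kappa$ is strictly positive, even at coincident arguments\cite{karlin}.
The Vandermonde product in $\kappa$ has a fixed sign, since distinct pairs
contribute $(k_l^2-k_{l'}^2)^2$. Hence $Z_L\neq0$.

Let $Q$ be the block of $T$ on the non-empty patterns, and let $e$ be the
non-empty part of the image of the empty pattern. The non-empty part $\psi$
of $\Psi_L$ satisfies $\psi=e+Q\psi$. The sum over configurations is
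$\sum_rQ^re$.

At $t=0$ a strand coming from the left moves down one row in each column. It
is stopped by the wall of the strip, or turned back by row $L$ of the
cylinder. The arcs of a non-empty pattern are thus blocked or closed into
loops, and $Q$ is nilpotent. For small $t>0$ its spectral radius is below
$1$, and so $\psi=\sum_rQ^re$.

Now restrict $Q$ to the patterns which can be reached from the empty one.
This set does not depend on $t>0$. By analyticity $\psi=\sum_rQ^re$ for as
long as the restricted spectral radius stays below $1$. Suppose that it
first equals $1$ at $t_0$. There $\psi$ is finite, since $Z_L\neq0$, and is
non-negative by continuity. It dominates the partial sums, so $\sum_rQ^re$
converges. Let $\ell\ge0$ be a left Perron vector, with $\ell Q=\ell$. The
numbers $\ell Q^re$ are equal and summable, and hence zero. Every pattern
considered can be reached, so $\ell=0$, a contradiction.

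Cutting a ring into its two halves now shows that, \emph{at the BN point,
$P_L$ is the total weight of the rings through a given horizontal bond of
row $1$}. On the cylinder this includes the rings which wind around it.

\section{Results}

From now on all $u_j=\eta/2$, and \eref{formula} reads
\begin{equation}\label{hom}
P_L=\frac{2g_0+m-r_L}{\sqrt2\,g_0},\qquad r_L=\frac{Z_{L-1}Z_{L+1}}{Z_L^2}.
\end{equation}

We need the chain of \sref{chain} far from the origin. In \eref{M} put
$\zeta=\rme^{-\theta/j}$ with $\theta>0$, so that $c^4\sim2s_0j/\theta$, and
substitute $y=cx$. Dominated convergence gives, in both geometries,
\[
\lim_{j\to\infty}\sum_kM_{kj}\rme^{-\theta k/j}
=\frac1\pi\int_0^\infty\frac{\rme^{-\theta/x^4}}{1+x^2}\,\rmd x .
\]
Given survival, $\log(k/j)$ therefore converges in law to $-4\log|\xi|$,
where $\xi$ is a standard Cauchy variable. The limit has a bounded,
continuous and symmetric density $\sigma$, with Fourier transform
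$1/\cosh2\pi\omega$.

Let $W_r$ be the random walk with step density $\sigma$, started at $0$ and
killed with probability $1/2$ at each step. As $n\to\infty$, any fixed
number of positions of the chain, measured by $\log(k/n)$, converge jointly
to those of $W$. The steps after the $r$th contribute at most $2^{-r}$ to
$\sum_kv_k$, and $W_r$ has no atom at $0$. Hence the measure with mass $v_k$
at $\log(k/n)$ converges weakly to
\begin{equation}\label{limit}
\sum_{r\ge1}2^{-r}\,{\rm Prob}(W_1,\ldots,W_{r-1}<0,\ W_r\in\rmd x),
\end{equation}
where the probabilities are conditional on survival.

\subsection{The cylinder}

Here $g_0=1$, $H(1,1)=2-\sqrt2$ and $\zeta\sim2(c-1)$ near $c=1$. Comparing
\eref{G} with \eref{phi} at $\zeta=0$ and at $\zeta=1$ gives
\[
\frac{Z_{n+1}}{Z_n}=(4-2\sqrt2)^n\,\frac{1-q_0}{1-\sum_kq_k}.
\]
By \eref{limit}, $q_0\to0$ and $\sum_kq_k$ tends to a limit not exceeding
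$1/2$. The last factor thus has a positive limit, and $r_L\to4-2\sqrt2$.
From \eref{hom},
\begin{equation}\label{cyl}
\lim_{L\to\infty}P_L^{\rm cyl}=2-\sqrt2 .
\end{equation}

Distinct planar rings through a given bond, of height less than $L$, project
to distinct rings on the cylinder with the same weights. The weight of all
the planar rings through a bond is therefore at most $2-\sqrt2$. By the
symmetry between horizontal and vertical bonds this weight equals
$\frac12\sum_\gamma w(\gamma)|\gamma|$. This proves \eref{main1}.

\subsection{The strip}

Here $g_0=2-2\cos\eta$ corresponds to $c=2$, where $H(2,2)=6-4\sqrt2$ and
$\zeta\sim4(c-2)$. The point $\zeta=-1$ corresponds to $g=0$. There
\eref{zflat} gives $G=(-1)^nZ_n$, and $1+b/d=\sqrt2$. Comparing \eref{G}
with \eref{phi} at $\zeta=0$ and at $\zeta=-1$, we find
\begin{equation}\label{ratio}
\fl\frac{Z_{n+1}}{Z_n}=\frac{2\sqrt2}{2+b}\,\Lambda^n(1-\delta_n),\qquad
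\Lambda=24-16\sqrt2,\qquad
\delta_n=\frac{q_1-q_2+q_3-\cdots}{1-\sum_k(-1)^kq_k}.
\end{equation}

The sequence $(v_k)_{k\ge1}$ is a positive combination of the columns of
$M$. It is therefore a moment sequence on $[0,1]$, and in particular
non-increasing. For $n\ge1$ write $q_k=\int x^k\rmd\mu$. The numerator of
$\delta_n$ is $\int x(1+x)^{-1}\rmd\mu$, which lies between $q_1/2$ and
$q_0/2$. The denominator lies between $1-q_0$ and $1$.

By monotonicity $q_0$ and $q_1$ lie between the averages of $v_k$ over
$(n,(1+\epsilon)n]$ and over $[(1-\epsilon)n,n]$. The measure \eref{limit}
has a continuous density. Letting $n\to\infty$ and then $\epsilon\to0$, we
see that $nq_0$ and $nq_1$ both tend to its value at $x=0$.

Of the $r$ cyclic orders of $r$ generic steps with sum zero, exactly one has
all its proper partial sums negative. The density at $0$ is thus
\[
\fl\sum_{r\ge1}\frac{\sigma^{*r}(0)}{2^r\,r}
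=-\frac1{2\pi}\int_{-\infty}^\infty
\log\left(1-\frac1{2\cosh2\pi\omega}\right)\rmd\omega=\frac7{144}.
\]
The last step is the case $\alpha=2\pi/3$ of
$\int_{-\infty}^\infty\log(1+\cos\alpha/\cosh x)\,\rmd x=\pi^2/4-\alpha^2$,
which follows on differentiating in $\alpha$. Hence
$\delta_n\sim7/(288n)$.

By \eref{ratio}, $r_L=\Lambda(1-\delta_L)/(1-\delta_{L-1})$. It follows that
$r_L\to\Lambda$ and that
\[
\sum_{L>n}\log(r_L/\Lambda)=-\log(1-\delta_n)\sim\frac7{288\,n}.
\]
A wider strip contains more rings, so $r_L$ is non-increasing by \eref{hom}.
Each term is then bounded by the averages of the terms on either side of it,
as above, which gives $\log(r_L/\Lambda)\sim7/(288L^2)$. Substituting in
\eref{hom},
\begin{equation}\label{strip}
P_\infty^{\rm str}-P_L^{\rm str}\sim
\frac{7(3-2\sqrt2)}{36\sqrt2\,\big(2-\sqrt{2+\sqrt2}\,\big)}\,\frac1{L^2}.
\end{equation}

The left-hand side equals $\sum_{h(\gamma)>L}w(\gamma)\beta(\gamma)$, where
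$\beta\ge1$ is the number of horizontal bonds in the lowest row of $\gamma$.
To remove this factor, replace one such bond by the other three sides of the
square below it. This adds two corners. The two ends of the bond are singly
visited sites, and the weight of each is multiplied by $p$ or $1/p$. The
height increases by one, and the new ring determines both the old ring and
the chosen bond. Since $p<1$,
\[
\fl\sum_{h(\gamma)>L}w(\gamma)\le P_\infty^{\rm str}-P_L^{\rm str}
\le(pK)^{-2}\sum_{h(\gamma)>L+1}w(\gamma).
\]
Together with \eref{strip}, this proves \eref{main2}.

\subsection{The density}

By \eref{main2},
\[
\frac{\langle|\gamma|\rangle_L}{L^2}
\le\frac1{C_1}\sum_{h(\gamma)>L}w(\gamma)|\gamma| .
\]
The sum is a tail of the convergent series \eref{main1}, and \eref{main3}
follows. The density is also summable over scales, since
\begin{equation}\label{scales}
\fl\sum_{L\ge1}\frac1L\left\langle\frac{|\gamma|}{h^2}\right\rangle_L
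\le\frac1{C_1}\sum_\gamma\frac{w(\gamma)|\gamma|}{h(\gamma)^2}
\sum_{L<h(\gamma)}L\le\frac{2-\sqrt2}{C_1}.
\end{equation}

In \cite{fp03} the density is measured on the central bond of a square. We
may do the same for one ring in an $L\times L$ square, conditioned to have
height greater than $\epsilon L$. Apply \eref{main2} in both lattice
directions. The shapes with $h>\epsilon L$, and with height and width at
most $L/2$, have weight at least $(C_1\epsilon^{-2}-8C_2)L^{-2}$. Each has
at least $L^2/4$ positions in the square. For small fixed $\epsilon$ the
partition function is thus bounded away from zero. The weight of the rings
through any one bond is at most $\sum_{h>\epsilon L}w|\gamma|$. Hence
\emph{the probability that a bond is occupied tends to zero as
$L\to\infty$, uniformly over the square}.

There is also a consequence at fixed length. Let $z_N$ be the total weight
of the rings of $N$ steps, and $R_N^2$ their mean square height. By
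\eref{main1} the rings longer than $N$ have weight at most $2/N$. Since
$h^2=\sum_{0\le L<h}(2L+1)$,
\[
\fl\sum_{N'\le N}z_{N'}R_{N'}^2\ge\sum_{1\le L\le\sqrt N}(2L+1)
\left(\frac{C_1}{L^2}-\frac2N\right)\ge C_1\log N-O(1).
\]
If $R_N^2$ were $O(N\log N)$, the convergence of $\sum Nz_N$ would make the
left-hand side $o(\log N)$. Therefore
\begin{equation}\label{canon}
\limsup_{N\to\infty}\frac{R_N^2}{N\log N}=\infty .
\end{equation}
This excludes the law $R_N^2\propto N$ of a dense polymer.

\section{Conclusion}

We have calculated, for every width, the weight of the rings through a bond
at the Bl\"ote--Nienhuis point. The strip shows that rings occur on all
scales with the critical weight $L^{-2}$. The cylinder shows that their
total weight per bond is nevertheless finite. A large ring therefore has
zero density, and the picture of a dense polymer proposed in \cite{fp03}
does not hold for rings.

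The proof concerns a single ring in an otherwise empty lattice. It does not
treat open walks, boundary conditions which feed many strands into the
system, or the limit in which $K$ decreases to its critical value. It is
therefore not a calculation of the particular finite-size sequence
extrapolated in \cite{fp03}. A heuristic explanation of that extrapolation
is available, however. If $\nu=12/23$ is the size exponent, the density
decays roughly as $L^{-1/12}$. This is a fall of less than a fifth for each
decade in $L$, and is easily mistaken for convergence to a positive limit.

The exponent $12/23$ itself is not proved here. Equations \eref{scales} and
\eref{canon} are consistent with it, but would also allow a logarithmic
decay of the density. We expect \eref{main1} to be an equality. To prove
this one would have to show that rings as large as the circumference make no
contribution to the limit \eref{cyl}.

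\end{document}
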